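\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\ui}{\underline i}
\newcommand{\uj}{\underline j}
\newcommand{\uq}{\underline q}
\newcommand{\ua}{\underline a}
\newcommand{\vt}{\vartheta}
\newcommand{\diag}{\mathrm{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Assumption}

\title{Efficient estimators for random graph mixture models\\ without exact recovery of the groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider binary or weighted random graph mixture models with $n$ nodes and expected degrees of order $\lambda_n$. Estimators that perform as well as if the groups were observed are known under conditions, such as $\lambda_n/\log n\to\infty$, which allow every node to be classified correctly. We show that the exact condition is $\lambda_n\to\infty$. As soon as $\lambda_n$ exceeds a constant, polynomial-time estimators of the group proportions and of the conditional moments of any fixed number of nodes reproduce their complete data counterparts up to a normalized error $e^{-c\lambda_n}/\sqrt n$. This error is optimal up to the value of $c$. The central limit theorem of Ambroise and Matias then extends to motifs of any shape and to every diverging degree, with the faster rate $1/\sqrt{n\lambda_n}$ for the connectivity parameters whatever the group proportions. For binary graphs, we also remove the logarithmic degree condition from the asymptotic theory of the maximum likelihood estimator. Finally, in the affiliation model with equal proportions and bounded degrees, this estimator is shown to be $\sqrt n$-convergent everywhere above the Kesten--Stigum threshold.
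\end{abstract}

\section{Introduction}

Random graph mixture models, or stochastic blockmodels \citep{FH82,HLL83}, explain the heterogeneity of a network by assigning its nodes to a few latent groups. The distribution of each edge, binary or weighted, depends on the groups of its two endpoints. In the affiliation case, it depends only on whether these groups coincide. Most observed networks are sparse, so it matters how accurately the parameters can be estimated when the expected degree, of order $\lambda_n$, is much smaller than the number $n$ of nodes.

For dense graphs, \citet[Theorem 1]{AM12} proved that the empirical mean of a function of the edges induced by $k$ nodes is consistent and asymptotically normal at rate $1/\sqrt n$. The rate becomes $1/n$ for affiliation models with equal group proportions. They deduced the same rates for moment and composite likelihood estimators, and asked what the optimal rates are. Such empirical means are generalized $U$-statistics, whose limits in the dense case are described by \citet{JN91} and \citet{BCJ23}. In sparse binary graphs, \citet{BCL11} obtained the rate $1/\sqrt n$ for acyclic motifs, and for other motifs when the degree grows polynomially. Acyclic motifs do not always suffice: in a binary affiliation model with equal proportions, their moments are powers of the edge density.

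The sharpest answers on rates come from the likelihood. After the consistency results of \citet{CDP12}, \citet{BCCZ13} showed that the maximum likelihood and variational estimators behave as if the groups were observed, provided that $\lambda_n/\log n\to\infty$. The rates are then $1/\sqrt n$ for the proportions and $1/\sqrt{n\lambda_n}$, in relative terms, for the connectivities. \citet{BKM20} and \citet{MT20} treat exponential family weights and missing data, and \citet{TCP22} prove efficiency of spectral estimators for full rank models with $\lambda_n/\sqrt n\to\infty$. In all these regimes, every node can be classified correctly with high probability.

When $\lambda_n=o(\log n)$, the graph has isolated nodes and exact classification is impossible. Optimal misclassification rates are known \citep{GMZZ17,LWY26}, and both the parameters \citep{AS15} and the number of groups \citep{CLM26} can be estimated consistently when $\lambda_n\to\infty$. For bounded degrees and equal proportions, the affiliation parameters are consistently estimated by cycle counts above the Kesten--Stigum threshold \citep{MNS15,AS18}, and \citet{Gh26} studies the Fisher information in these counts. To our knowledge, no efficient estimator was available for $\lambda_n=o(\log n)$, and the rate $1/\sqrt n$ had not been reached in the bounded degree problem.\\

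We show here that efficient estimation does not require exact classification. Our main result constructs estimators whose distance to the complete data estimators is $O_P(e^{-c\lambda_n}/\sqrt n)$. This is negligible whenever $\lambda_n\to\infty$, however slowly, and a lower bound of the same form shows that this condition is necessary. Using these estimators as tests, we prove that the maximum likelihood estimator is also efficient under the sole degree condition $\lambda_n\to\infty$. A variant of the argument gives its $\sqrt n$-convergence above the Kesten--Stigum threshold, which for two groups is the threshold for consistent estimation.

Several ingredients are borrowed. Refining a spectral partition on held-out nodes is standard \citep{LZ17,GMZZ17}, and we rotate the folds as in \citet{Ch18}. Recovering a latent class model from three conditionally independent measurements by diagonalization goes back at least to \citet{An54}. Arguments of this type are applied to networks by \citet{AMR11}, \citet{AGHK14} and \citet{Jo24}. Correcting estimated labels by an inverse confusion matrix is the device of \citet{BCH04}. On the likelihood side, we use tests in the manner of \citet{LC73}, and the conditioning principle of \citet{LY88}, whose relevance to blockmodels was noted by \citet{BCCZ13}. Our contribution is to show that, within a single sparse graph, these tools remove the classification bias at no first-order cost in variance.\\

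Section~\ref{sec:model} introduces the model and states the main result with its converse. Binary graphs and maximum likelihood are treated in Section~\ref{sec:binary}, and weighted graphs in Section~\ref{sec:weighted}. Section~\ref{sec:algo} describes the algorithm behind the estimators. The proofs are gathered in Section~\ref{sec:proofs}.

\section{Model and main result}\label{sec:model}

Graphs are undirected and have no self-loops. We write $\Q=\{1,\dots,Q\}$, and $\I_k$ for the set of $k$-tuples of distinct nodes. Node $i$ has a group $z_i\in\Q$, with indicator vector $Z_i=(Z_{i1},\dots,Z_{iQ})^\top$. Edge variables take values in a Borel subset $\mathcal X$ of a Euclidean space, and the value $0\in\mathcal X$ stands for an absent edge. The model is
\begin{equation}\label{eq:model}
\textbf{General model}\ \left\{
\begin{array}{l}
z_1,\dots,z_n \text{ are i.i.d.\ with distribution } \pi=(\pi_1,\dots,\pi_Q),\\
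\text{given the groups, the } X_{ij},\ i<j, \text{ are independent with laws } \mu_{z_iz_j},\\
\mu_{q\ell}=\mu_{\ell q}=(1-p_{q\ell})\delta_0+p_{q\ell}F_{q\ell},\qquad p_{q\ell}=\rho_nS_{q\ell}\le 1 .
\end{array}\right.
\end{equation}
Here $F_{q\ell}$ is a probability measure on $\mathcal X\setminus\{0\}$ and $\rho_n\in(0,1]$ is an unknown sparsity factor. We set $\lambda_n=n\rho_n$. The setting of \citet{AM12} corresponds to $\rho_n=1$.

\begin{hyp}\label{hyp:model}
The number $Q\ge2$ is known. The quantities $\pi_q>0$, $S_{q\ell}>0$ and $F_{q\ell}$ do not depend on $n$, and the matrix of measures $(S_{q\ell}F_{q\ell})$ has distinct rows.
\end{hyp}

Groups with equal rows can be merged, so the last condition only says that $Q$ is minimal. No rank condition is imposed. We fix a measurable $\psi:\mathcal X\to[0,1]$, with $\psi(0)=0$, such that the matrix
\[
B_{q\ell}=S_{q\ell}\int\psi\,dF_{q\ell}
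\]
has distinct rows. For binary graphs we take $\psi(x)=x$. In general, choosing $\psi$ needs no knowledge of the parameters: if $(C_j)_{j\ge1}$ enumerates the rational boxes and the $\omega_j$ are independent and uniform on $[0,1]$, then $\psi=\sum_j2^{-j}\omega_j1_{C_j\setminus\{0\}}$ is almost surely suitable.

Fix $k\ge2$, let $p=\binom k2$, and consider $g:\mathcal X^p\to\mathbb R$. We want to estimate the conditional moments
\[
m_g(\uq)=\esp\big(g(X_{12},X_{13},\dots,X_{k-1,k})\,\big|\,(z_1,\dots,z_k)=\uq\big),\qquad \uq\in\Q^k,
\]
and their mean $m_g=\sum_{\uq}\pi_{\uq}\,m_g(\uq)$, where $\pi_{\uq}=\pi_{q_1}\cdots\pi_{q_k}$.

\begin{hyp}\label{hyp:g}
The function $g$ is square integrable under every product of $p$ measures taken among $\delta_0$ and the $F_{q\ell}$.
\end{hyp}

Let $\nu\in\{0,\dots,p\}$ be the largest integer such that $g$ vanishes on all vectors with fewer than $\nu$ nonzero coordinates. When $g$ counts a motif, $\nu$ is its number of edges. Each $\rho_n^{-\nu}m_g(\uq)$ is a polynomial in $\rho_n$. Hence, if $\rho_n\to\rho_\infty$, the polynomial
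\[
\Phi_n(x)=\rho_n^{-\nu}\sum_{\uq}m_g(\uq)\,x_{q_1}\cdots x_{q_k}
\]
converges coefficientwise to a polynomial $\Phi$.\\

We first describe the estimators one would use if the groups were observed. A sparse graph may contain no copy of a given motif, so we read the $p$ arguments of $g$ on $p$ disjoint pairs of nodes. For $\ui\in\I_{2p}$ and $\ua\in\Q^{2p}$, put
\[
\bM^{\ui}=(X_{i_1i_2},X_{i_3i_4},\dots,X_{i_{2p-1}i_{2p}}),\qquad
T_g(\ua)=\frac1{|\I_{2p}|}\sum_{\ui\in\I_{2p}}g(\bM^{\ui})\prod_{l=1}^{2p}Z_{i_la_l}.
\]
For $\uq\in\Q^k$, let $\uq^\circ=(q_1,q_2,q_1,q_3,\dots,q_{k-1},q_k)\in\Q^{2p}$. The \emph{oracle estimators} are
\[
\tilde\pi=\frac1n\sum_iZ_i,\qquad \tilde m_g(\uq)=\frac{T_g(\uq^\circ)}{T_1(\uq^\circ)},
\]
where $T_1$ corresponds to the constant function $1$. A ratio with zero denominator is set to zero. For $k=2$, $\tilde m_g(q,\ell)$ is the average of $g(X_{ij})$ over the block $(q,\ell)$.

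Replacing the $Z_i$ by estimated labels creates a bias that may be as large as the misclassification rate, and this rate is $n^{-o(1)}$ when $\lambda_n=o(\log n)$. We replace them instead by signed vectors that are almost unbiased. Split the nodes into $2p+1$ folds $R_0,\dots,R_{2p}$ of nearly equal sizes. For each $v$ and each $i\notin R_v$, Section~\ref{sec:algo} constructs a vector $\hat Z_i^v\in\mathbb R^Q$ whose coordinates sum to one. Up to the order of its coordinates, it depends only on edges that meet $R_v$. For a tuple $\ui$ of at most $2p$ nodes, let $v(\ui)$ be the smallest index of a fold that it avoids. Our estimators are
\begin{equation}\label{eq:estim}
\begin{gathered}
\hat\pi=\frac1n\sum_i\hat Z_i^{v(i)},\qquad
\hat T_g(\ua)=\frac1{|\I_{2p}|}\sum_{\ui\in\I_{2p}}g(\bM^{\ui})\prod_{l=1}^{2p}\hat Z^{v(\ui)}_{i_la_l},\\
\hat m_g(\uq)=\frac{\hat T_g(\uq^\circ)}{\hat T_1(\uq^\circ)},\qquad
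\hat m_g=\sum_{\uq}\hat\pi_{\uq}\,\hat m_g(\uq).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Consider model \eqref{eq:model} under Assumption~\ref{hyp:model}. There are constants $\lambda_0,c>0$, depending only on $(k,\pi,B)$, and a random relabelling of the estimated groups, such that the following holds for every $g$ satisfying Assumption~\ref{hyp:g}.
\begin{itemize}
\item[i)] If $\lambda_n\ge\lambda_0$, then
\begin{equation}\label{eq:oracle}
|\hat\pi-\tilde\pi|+\rho_n^{-\nu}\max_{\uq}|\hat m_g(\uq)-\tilde m_g(\uq)|=O_P\Big(\frac{e^{-c\lambda_n}}{\sqrt n}\Big).
\end{equation}
Moreover $\hat\pi-\pi=O_P(n^{-1/2})$ and $\rho_n^{-\nu}(\hat m_g(\uq)-m_g(\uq))=O_P((n\lambda_n)^{-1/2})$.
\item[ii)] If $\lambda_n\to\infty$ and $\rho_n\to\rho_\infty\in[0,1]$, then
\[
\Big(\sqrt n(\hat\pi-\pi),\ \sqrt{n\lambda_n}\,\rho_n^{-\nu}\big(\hat m_g(\uq)-m_g(\uq)\big)_{\uq\in\Q^k}\Big)\leadsto(W,G),
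\]
where $W\sim\mathcal N(0,\diag(\pi)-\pi\pi^\top)$ and $G$ is an independent centered Gaussian vector, given in \eqref{eq:G}. The convergence holds jointly for finitely many functions $g$.
\item[iii)] Under the conditions of ii), $\sqrt n\,\rho_n^{-\nu}(\hat m_g-m_g)\leadsto\nabla\Phi(\pi)^\top W$. If moreover $\mu_{q\ell}$ depends only on $1_{q=\ell}$ and all the $\pi_q$ are equal, this limit is zero and
\[
\sqrt{n\lambda_n}\,\rho_n^{-\nu}(\hat m_g-m_g)\leadsto\sum_{\uq}\pi_{\uq}G_{\uq}+\frac{\sqrt{\rho_\infty}}2\,W^\top\nabla^2\Phi(\pi)W .
\]
\end{itemize}
\end{theorem}

For $\rho_n=1$, part iii) gives the two rates of \citet[Theorem 1]{AM12}, with the same Gaussian limit at rate $1/\sqrt n$. It now holds for every diverging degree, which is impossible for the empirical mean. For instance, when $\lambda_n=o(n^{1/3})$ the graph has no clique on four nodes with high probability, whereas $\hat m_g$ estimates the probability of this clique with relative error $O_P(n^{-1/2})$. Part ii) adds that each conditional moment is estimated at the fast rate, without affiliation structure or equal proportions. There is a price: the estimators use the value of $Q$, and for unbounded $g$ and $k\ge3$, Assumption~\ref{hyp:g} is somewhat stronger than a finite second moment.

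For $k=2$ and $g(x)=1_{x\ne0}$, we write $\hat p_{q\ell}$ and $\tilde p_{q\ell}$ for $\hat m_g(q,\ell)$ and $\tilde m_g(q,\ell)$. The next result shows that \eqref{eq:oracle} cannot be improved, except for the constant $c$.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{hyp:model}, let $\bar S=\max S_{q\ell}$ and suppose that $\lambda_n\le(\log n)/(3\bar S)$. There is a constant $C$ such that, for any real and possibly randomized statistics $\zeta_n$ of the graph and any $\delta>0$,
\[
\limsup_{n\to\infty}\pr\Big(|\zeta_n-\tilde\pi_1|\le\delta\,\frac{e^{-\bar S\lambda_n}}{\sqrt n}\Big)\le C\delta .
\]
If $n\lambda_n\to\infty$, the same holds with $\tilde p_{11}/\rho_n$ in place of $\tilde\pi_1$.
\end{theorem}

By a union bound, allowing a relabelling only changes $C$. Applying the result along a subsequence with bounded degrees, we conclude that \emph{the oracle estimators can be reproduced to first order if and only if $\lambda_n\to\infty$}.

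\section{Binary random graphs}\label{sec:binary}

Let $\mathcal X=\{0,1\}$. The parameter $\vt=(\pi,S)$ ranges over the whole space $\Theta_n$, in which $\pi$ is any probability vector and $S$ is any symmetric matrix with $0\le\rho_nS_{q\ell}\le1$. Thus $\rho_n$ is only a normalization. The true value is denoted by $\vt^\star=(\pi^\star,S^\star)$.

\begin{hyp}\label{hyp:binary}
The value $\vt^\star$ satisfies Assumption~\ref{hyp:model}, and $\rho_n\to\rho_\infty$ with $\rho_\infty\max S^\star_{q\ell}<1$.
\end{hyp}

We use the local coordinates
\[
u_n(\vt)=\big(\sqrt n(\pi-\pi^\star),\ \sqrt{n\lambda_n}(S_{q\ell}-S^\star_{q\ell})_{q\le\ell}\big).
\]
They lie in the space $\mathbb V=\{(x,y):\sum_qx_q=0\}$, of dimension $D=Q-1+Q(Q+1)/2$. The complete data Fisher information defines a scalar product $\langle\cdot,\cdot\rangle_\star$ on $\mathbb V$ by
\begin{equation}\label{eq:fisher}
\|(x,y)\|_\star^2=\sum_q\frac{x_q^2}{\pi_q^\star}+\sum_{q\le\ell}\frac{\kappa_{q\ell}\,y_{q\ell}^2}{S^\star_{q\ell}(1-\rho_\infty S^\star_{q\ell})}.
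\end{equation}
Here and below, $\kappa_{q\ell}=\pi_q\pi_\ell$ for $q\ne\ell$ and $\kappa_{qq}=\pi_q^2/2$, evaluated at the true proportions. Likewise $s_2=\sum_q\pi_q^2$.

\subsection{Moment estimators}

Put $\hat\vt=(\hat\pi,\hat p/\rho_n)$, $\tilde\vt=(\tilde\pi,\tilde p/\rho_n)$ and $\tilde u_n=u_n(\tilde\vt)$. In the affiliation model, where $p_{q\ell}=\alpha1_{q=\ell}+\beta1_{q\ne\ell}$ with $\alpha\ne\beta$, we pool the blocks:
\[
\hat\alpha=\frac{\sum_q\hat\pi_q^2\hat p_{qq}}{\sum_q\hat\pi_q^2},\qquad
\hat\beta=\frac{\sum_{q\ne\ell}\hat\pi_q\hat\pi_\ell\hat p_{q\ell}}{\sum_{q\ne\ell}\hat\pi_q\hat\pi_\ell}.
\]

\begin{corollary}\label{cor:binary}
Under Assumption~\ref{hyp:binary}, let $\lambda_n\to\infty$. Up to relabelling, $u_n(\hat\vt)=\tilde u_n+o_P(1)$, and this vector converges to the standard Gaussian distribution of $(\mathbb V,\|\cdot\|_\star)$. In the affiliation model, for any group proportions,
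\begin{equation}\label{eq:affil}
\Big(\frac{n(\hat\alpha-\alpha)}{\sqrt{\alpha(1-\alpha)}},\ \frac{n(\hat\beta-\beta)}{\sqrt{\beta(1-\beta)}}\Big)\leadsto\mathcal N\Big(0,\diag\Big(\frac2{s_2},\frac2{1-s_2}\Big)\Big).
\end{equation}
\end{corollary}

These variances are the information bounds of the experiment in which the groups are observed. We use the word \emph{efficient} in this sense.

\subsection{Maximum likelihood estimators}

Let $f_\vt(X,Z)$ be the complete data likelihood. The complete and observed likelihood ratios are
\[
\Lambda_n(\vt)=\frac{f_\vt(X,Z)}{f_{\vt^\star}(X,Z)},\qquad
L_n(\vt)=\frac{\sum_zf_\vt(X,z)}{\sum_zf_{\vt^\star}(X,z)} .
\]
Let $\hat\vt^{\rm ML}$ maximize $L_n$ over $\Theta_n$. A permutation $\sigma$ of $\Q$ acts on parameters and on $\mathbb V$ by relabelling, and $L_n(\sigma\vt)=L_n(\vt)$. We write $\Gamma=\{\sigma:\sigma\vt^\star=\vt^\star\}$.

\begin{theorem}\label{thm:mle}
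Under Assumption~\ref{hyp:binary}, the following holds.
\begin{itemize}
\item[i)] There is a constant $\lambda_0$ such that, if $\lambda_n\ge\lambda_0$, then $\min_\sigma|u_n(\sigma\hat\vt^{\rm ML})|=O_P(1)$.
\item[ii)] If $\lambda_n\to\infty$, then
\[
\sup_{\vt\in\Theta_n}\Big|L_n(\vt)-\frac1{|\Gamma|}\sum_\sigma\Lambda_n(\sigma\vt)\Big|=o_P(1),
\]
where the sum runs over all permutations of $\Q$.
\item[iii)] If $\lambda_n\to\infty$ and $|\Gamma|=1$, then $u_n(\hat\vt^{\rm ML})=\tilde u_n+o_P(1)$ up to relabelling, and $2\log L_n(\hat\vt^{\rm ML})\leadsto\chi^2_D$.
\item[iv)] If $\lambda_n\to\infty$ and $\vt^\star$ is an affiliation parameter, the estimators of $(\alpha,\beta)$ obtained by maximizing the likelihood over $(\pi,\alpha,\beta)$ satisfy \eqref{eq:affil}, whatever the group $\Gamma$.
\end{itemize}
\end{theorem}

Parts ii) and iii) correspond to Theorems 1 and 2 of \citet{BCCZ13}, with $\lambda_n\to\infty$ in place of $\lambda_n/\log n\to\infty$. The need to account for $\Gamma$ was pointed out by \citet{BKM20} and \citet{MT20}. The restriction in iii) cannot be dropped. If $|\Gamma|=2$, the local limit of $L_n$ contains the factor $e^{-\|w\|_\star^2/2}\cosh\langle w,\tilde w\rangle_\star$, where $w$ and $\tilde w$ are the components of $u_n(\vt)$ and $\tilde u_n$ that change sign under the symmetry. This factor is maximal at $w=0$ whenever $\|\tilde w\|_\star\le1$.

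\subsection{Affiliation model with equal proportions and bounded degrees}

In one important case, the unspecified constant $\lambda_0$ can be replaced by an explicit threshold. Suppose that the proportions are known to be equal, and that $\alpha=a/n$ and $\beta=b/n$. Say that \emph{detection is possible at $(a,b)$} if there are $\eta>0$ and a possibly randomized rule that selects a set of nodes from the graph such that, with probability tending to one, the fractions of selected nodes in some two groups differ by more than $\eta$. \citet[Corollary 1 of the arXiv version]{AS18} proved that detection is possible under the Kesten--Stigum condition
\begin{equation}\label{eq:KS}
(a-b)^2>Q\,\big(a+(Q-1)b\big).
\end{equation}

\begin{theorem}\label{thm:KS}
Let the true values $a^\star\ne b^\star$ be positive. Suppose that detection is possible at $(ta^\star,tb^\star)$ for some $t\in(0,1)$, which is the case if $(a^\star,b^\star)$ satisfies \eqref{eq:KS}. Then any maximizer of the likelihood over $(a,b)\in[0,n]^2$ satisfies
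\[
|\hat a-a^\star|+|\hat b-b^\star|=O_P(n^{-1/2}).
\]
\end{theorem}

This rate is optimal, since it is the rate when the groups are observed. For $Q=2$ the range is also optimal, apart from its boundary, because no consistent estimator exists on the region $(a-b)^2<2(a+b)$ \citep{MNS15}. We do not identify the limiting distribution when the degrees are bounded.

\section{Weighted random graphs}\label{sec:weighted}

Theorem~\ref{thm:main} makes no parametric assumption on the weights. We now specialize it to the case where $F_{q\ell}$ has density $\exp(\theta_{q\ell}^\top h(x)-\chi(\theta_{q\ell}))$ in a minimal exponential family with an open parameter set. This covers the Gaussian and truncated Poisson weights of \citet{AM12}. Set $h(0)=0$, and define $\hat\theta_{q\ell}$ by
\[
\nabla\chi(\hat\theta_{q\ell})=\hat m_h(q,\ell)/\hat p_{q\ell},
\]
where $\hat m_h$ is computed coordinatewise. If there is no solution, $\hat\theta_{q\ell}$ is arbitrary.

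In the affiliation case, $(S_{q\ell},\theta_{q\ell})$ equals $(S_{\rm in},\theta_{\rm in})$ for $q=\ell$ and $(S_{\rm out},\theta_{\rm out})$ otherwise. We then define $\hat\theta_{\rm in}$ and $\hat\theta_{\rm out}$ as the averages of the $\hat\theta_{q\ell}$ over $q=\ell$ and over $q\ne\ell$, with weights proportional to $\hat\pi_q\hat\pi_\ell$.

\begin{corollary}\label{cor:weighted}
Under Assumption~\ref{hyp:model}, let $\lambda_n\to\infty$ and $\rho_n\to\rho_\infty$. Up to relabelling, the vectors $\sqrt{n\lambda_n}(\hat\theta_{q\ell}-\theta_{q\ell})$, $q\le\ell$, converge to independent centered Gaussian vectors with covariances $(\kappa_{q\ell}S_{q\ell}\nabla^2\chi(\theta_{q\ell}))^{-1}$. In the affiliation case, the same holds for $\hat\theta_{\rm in}$ and $\hat\theta_{\rm out}$, with covariances
\[
2\big(s_2S_{\rm in}\nabla^2\chi(\theta_{\rm in})\big)^{-1}\quad\text{and}\quad2\big((1-s_2)S_{\rm out}\nabla^2\chi(\theta_{\rm out})\big)^{-1}.
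\]
\end{corollary}

These are again the complete data information bounds. The result allows $S_{\rm in}=S_{\rm out}$, in which case only the weights carry information on the groups. It also distinguishes $\theta_{\rm in}$ from $\theta_{\rm out}$, which the composite likelihood of \citet{AM12} estimates as an unordered pair.

\section{Algorithms}\label{sec:algo}

We now construct the vectors $\hat Z_i^v$ used in \eqref{eq:estim}. Given the data, draw independent Bernoulli variables $A_{ij}=A_{ji}$ with parameters $\psi(X_{ij})$, and set $A_{ii}=0$. Then $A$ is a binary blockmodel with connectivities $\rho_nB$, and $A=X$ for binary data. Partition the nodes deterministically into $3(2p+1)$ parts whose sizes differ by at most one. Each fold is the union of three parts. Steps 1 to 3 are run separately for each fold $R=R_v=R^1\cup R^2\cup R^3$. The notation $\|\cdot\|$ stands for the operator norm.

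\paragraph*{Step 1: a rough partition of the fold.}
Let $\bar d$ be the average degree of the graph induced by $A$ on $R$. In this induced graph, delete all edges at nodes of degree larger than $\bar d^{3/2}$, and call $A'$ the resulting adjacency matrix. Let $\hat P$ be the singular value decomposition of $A'$ truncated at rank $Q$. Choose $Q$ rows $w_1,\dots,w_Q$ of $\hat P$ that minimize $\sum_{j\in R}\min_q|\hat P_j-w_q|^2$. Label each $j\in R$ by the index $\hat z_j$ of the center nearest to $\hat P_j$.

\paragraph*{Step 2: three labels for every other node.}
For $i\notin R$ and $s=1,2,3$, let $y_i^s$ be the smallest minimizer of
\[
q\mapsto\max_{\ell\in\Q}\Big|\sum_{j\in R^s:\ \hat z_j=\ell}(A_{ij}-w_{qj})\Big|,
\]
and let $Y_i^s\in\{0,1\}^Q$ be its indicator vector.

\paragraph*{Step 3: inverting the confusion matrix.}
Compute
\[
\hat U=\frac1{n-|R|}\sum_{i\notin R}Y_i^1(Y_i^2)^\top,\qquad
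\hat V=\frac1{n-|R|}\sum_{i\notin R}y_i^3\,Y_i^1(Y_i^2)^\top .
\]
If $\hat V\hat U^{-1}$ has $Q$ distinct real eigenvalues, let the columns of $\hat M$ be its eigenvectors, ordered by increasing eigenvalue and scaled to have sum one. If any of these operations fails, or if $\|\hat M-I\|>1/2$, set $\hat M=I$. Put
\[
\hat Z_i^v=\hat M^{-1}Y_i^1,\qquad i\notin R.
\]

\paragraph*{Step 4: matching the folds.}
For each $v\ge1$, find the permutation of $\Q$ that maximizes the agreement between the labels $y_i^1$ produced by folds $v$ and $0$, over the nodes outside $R_0\cup R_v$. Apply it to the coordinates of all the $\hat Z_i^v$.\\

The procedure uses neither $\rho_n$ nor any bound on the parameters. For fixed $Q$ and $k$, its cost is polynomial in $n$. We have not tried to optimize this cost or the constant $\lambda_0$.

\section{Proofs}\label{sec:proofs}

We write $\rho,\lambda$ for $\rho_n,\lambda_n$ and take $n$ large. The positive constants $c,C$ may change from line to line, and do not depend on $n$ or $\rho$. We always choose $\lambda_0\ge1$.

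Besides the classical inequalities of Bernstein, Rosenthal and Burkholder, we use the following result of \citet[Theorem 2.1]{LLV17}. Consider a graph on $m$ nodes with adjacency matrix $A$ and independent edges of probabilities $P_{ij}$. Let $d=m\max P_{ij}$ and $r\ge1$. With probability at least $1-m^{-r}$, for every set of at most $10m/d$ nodes and every reduction of the weights of the edges at these nodes, the resulting matrix $A'$ satisfies
\begin{equation}\label{eq:LLV}
\|A'-\esp A\|\le Cr^{3/2}(\sqrt d+\sqrt{d'}),
\end{equation}
where $d'$ is the maximal degree of $A'$ and $C$ is absolute.

Our first lemma collects the properties of the algorithm. For a fold $R=R_v$, let $\G$ be the $\sigma$-field generated by all the $z_i$ and by $(A_{ij})_{i,j\in R}$. Given $\G$, the labels $y_i^s$, for $i\notin R$ and $s=1,2,3$, are functions of disjoint sets of edges. They are therefore independent of each other and of $(X_{ij})_{i,j\notin R}$. The conditional law of $y_i^s$ depends on $i$ only through $z_i$, so that
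\[
\esp(Y_i^s\mid\G)=M_sZ_i
\]
for a $\G$-measurable matrix $M_s$ whose columns sum to one.

\begin{lemma}\label{lem:algo}
Fix $r\ge2$. There are $\lambda_0,c_0,C>0$ such that the following holds for $\lambda\ge\lambda_0$, with $\varepsilon=e^{-c_0\lambda}$. For each fold $R=R_v$, there is an event $\Omega_v\in\G$ on which each group has at least $cn$ nodes in each part and, after a $\G$-measurable renaming of the true groups:
\begin{itemize}
\item[a)] $\pr(y_i^s\ne z_i\mid\G)\le\varepsilon$ for all $i\notin R$ and all $s$;
\item[b)] the vectors $\bar Z_i=M_1^{-1}Y_i^1$ are bounded by $C$, have conditional mean $Z_i$, and satisfy $\esp(|\bar Z_i-Z_i|^2+|\bar Z_i-Z_i|^r\mid\G)\le C\varepsilon$;
\item[c)] the output of Step 3 satisfies $|\hat Z_i^v-\bar Z_i|\le C\|\hat M-M_1\|$, and $\esp(\|\hat M-M_1\|^r\mid\G)\le C\varepsilon n^{-r/2}$.
\end{itemize}
Let $\Omega$ be the event that all the $\Omega_v$ occur and that Step 4 makes the renamings agree. Then $\pr(\Omega)\ge1-Cn^{-r}$. The constants can be chosen uniformly over a small neighborhood of $(\pi,B)$.
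\end{lemma}

\begin{proof}
Outside an event of probability $Ce^{-cn}$, each group has at least $cn$ nodes in each part. We condition on such groups.

\paragraph*{The rough partition.}
Let $m=|R|$, $P=(\rho B_{z_iz_j})_{i,j\in R}$ and $d=m\max P_{ij}$, so that $c\lambda\le d\le C\lambda$. By Chernoff's bound, $c\lambda\le\bar d\le C\lambda$ with probability at least $1-Ce^{-cn}$. In that case $\bar d^{3/2}\ge20d$, provided $\lambda_0$ is large.

Put $j=\lfloor10m/d\rfloor+1$. The number of edges within $R$ that meet a given set of $j$ nodes has mean at most $jd$. It is at least $10jd$ if all these nodes have degree above $20d$. The probability that such a set exists is thus at most $2^m(e/10)^{10jd}\le e^{-m}$. Hence \eqref{eq:LLV} applies with $d'\le C\lambda^{3/2}$. The diagonal of $P$ has norm at most one, so $\|A'-P\|\le C\lambda^{3/4}$ with probability at least $1-Cn^{-r}$. This inequality and the condition on the group sizes define $\Omega_v$.

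Since $P$ has rank at most $Q$, the Frobenius norm satisfies
\[
\|\hat P-P\|_F^2\le8Q\|A'-P\|^2\le C\lambda^{3/2}.
\]
Take as a center, in each true group, the row of $\hat P$ closest to the corresponding row of $P$. This choice has cost at most $4\|\hat P-P\|_F^2$. By optimality and the triangle inequality,
\begin{equation}\label{eq:centers}
\sum_{j\in R}|w_{\hat z_j}-P_j|^2\le9\|\hat P-P\|_F^2\le C\lambda^{3/2}.
\end{equation}
Rows of $P$ from different groups are at distance at least $\Delta=c\lambda/\sqrt n$. Call $j$ good if $|w_{\hat z_j}-P_j|<\Delta/2$. By \eqref{eq:centers}, at most $Cn\lambda^{-1/2}$ nodes are not good. For large $\lambda_0$, each group therefore has at least $cn$ good nodes in each $R^s$. Good nodes from different groups have different labels, and there are only $Q$ labels. After renaming the groups, we thus have $\hat z_j=z_j$ for every good $j$. Using \eqref{eq:centers} again, we get
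\begin{equation}\label{eq:wq}
\sum_{j\in R}(w_{qj}-\rho B_{qz_j})^2\le C\lambda^{3/2}/n,\qquad q\in\Q.
\end{equation}

\paragraph*{The three labels.}
Fix $s$. Let $C_\ell=\{j\in R^s:\hat z_j=\ell\}$ and $b_{q\ell}=\sum_{j\in C_\ell}\rho B_{qz_j}$. By \eqref{eq:wq} and the Cauchy--Schwarz inequality, $|\sum_{j\in C_\ell}w_{qj}-b_{q\ell}|\le C\lambda^{3/4}$. For $q\ne q'$, choosing $\ell$ with $B_{q\ell}\ne B_{q'\ell}$ gives $|b_{q\ell}-b_{q'\ell}|\ge c\lambda-C\lambda^{1/2}$. For large $\lambda_0$, the event $y_i^s\ne z_i$ therefore forces
\[
\Big|\sum_{j\in C_\ell}A_{ij}-b_{z_i\ell}\Big|\ge c\lambda\quad\text{for some }\ell.
\]
Given $\G$, the sum consists of independent Bernoulli variables and has mean $b_{z_i\ell}\le C\lambda$. Bernstein's inequality proves a).

It follows that $\|M_s-I\|\le C\varepsilon\le1/4$, and that $|\bar Z_i-Z_i|\le C(1_{y_i^1\ne z_i}+\varepsilon)$. This proves b).

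\paragraph*{The confusion matrix.}
Let $\Pi$ be the diagonal matrix of the group frequencies outside $R$. Let $\Xi$ be diagonal with $\Xi_{qq}=\sum_\ell\ell\,(M_3)_{\ell q}=q+O(\varepsilon)$. By conditional independence,
\[
U:=\esp(\hat U\mid\G)=M_1\Pi M_2^\top,\qquad V:=\esp(\hat V\mid\G)=M_1\Xi\Pi M_2^\top .
\]
Hence $\|U^{-1}\|\le C$ and $VU^{-1}=M_1\Xi M_1^{-1}$. Near $\diag(1,\dots,Q)$, eigenvalues are real and simple, and the normalized eigenvector matrix of Step 3 is a smooth function of the matrix. For large $\lambda_0$, this applies around $VU^{-1}$, where the function takes the value $M_1$. Therefore
\[
\|\hat M-M_1\|\le C(\|\hat U-U\|+\|\hat V-V\|)
\]
when the right-hand side is below a fixed constant. Since $\|\hat M-M_1\|\le1$ in all cases, the inequality always holds after increasing $C$.

Each summand of $\hat U$ or $\hat V$ is bounded, and equals a $\G$-measurable matrix with conditional probability at least $1-3\varepsilon$. Its centered $r$-th moment is thus at most $C\varepsilon$. The inequality $\esp|\sum_{i\le n}\xi_i|^r\le Cn^{r/2}\max_i\esp|\xi_i|^r$, valid for independent centered variables, gives the moment bound in c). The other bound in c) follows from $\|\hat M^{-1}\|,\|M_1^{-1}\|\le2$.

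\paragraph*{The matching.}
Fix a small $\eta>0$ and take $\lambda_0$ such that $\varepsilon\le\eta/2$. By a) and Hoeffding's inequality, the labels $y_i^1$ of each fold contain at most $\eta n$ errors, except with probability $Ce^{-cn}$. There are at least three folds, so each group has at least $cn$ nodes outside $R_0\cup R_v$. The correct permutation produces at most $2\eta n$ disagreements, and any other produces at least $(c-2\eta)n$. Step 4 therefore selects the correct one.

Only upper bounds on $B$, and lower bounds on the $\pi_q$ and on the distances between rows of $B$, have been used. This gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compare the estimators with the oracle, and then study the oracle.

\paragraph*{Preliminaries.}
Let $X_1,\dots,X_p$ be independent, each with one of the laws $\mu_{q\ell}$. For every $J\subset\{1,\dots,p\}$, we claim that
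\begin{equation}\label{eq:condmom}
\esp\Big[\esp\big(|g(X_1,\dots,X_p)|\ \big|\ X_t,\,t\in J\big)^2\Big]\le C\rho^{2\nu-|J|}.
\end{equation}
Indeed, split $g$ according to the set $H$ of nonzero coordinates. Only sets with $|H|\ge\nu$ contribute. Integrating the coordinates outside $J$ gives a factor $C\rho^{|H\setminus J|}$, which is then squared. Integrating the other coordinates gives $C\rho^{|H\cap J|}$. The remaining integral is finite by Jensen's inequality and Assumption~\ref{hyp:g}. Since $2|H\setminus J|+|H\cap J|\ge2\nu-|J|$, the claim follows.

\paragraph*{Comparison with the oracle.}
Apply Lemma~\ref{lem:algo} with $r=2$. Fix a fold $v$, work on $\Omega_v$ given $\G$, and let $\mathcal J=\{\ui\in\I_{2p}:v(\ui)=v\}$. Replacing $\hat Z_i^v$ by $\bar Z_i$ in the terms of $\hat T_g(\ua)$ indexed by $\mathcal J$ changes their total by at most
\begin{equation}\label{eq:replace}
C\|\hat M-M_1\|\,\frac1{|\I_{2p}|}\sum_{\ui\in\mathcal J}|g(\bM^{\ui})|=O_P\big(\rho^\nu\sqrt{\varepsilon/n}\big).
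\end{equation}
Here we used Lemma~\ref{lem:algo}c) and \eqref{eq:condmom} with $J=\emptyset$. The remaining error is
\[
\mathcal E=\frac1{|\I_{2p}|}\sum_{\ui\in\mathcal J}\Delta_{\ui}\,g(\bM^{\ui}),\qquad
\Delta_{\ui}=\prod_l\bar Z_{i_la_l}-\prod_lZ_{i_la_l}.
\]
Given $\G$, the $\Delta_{\ui}$ are centered, have variance at most $C\varepsilon$, and are independent of the edges outside the fold. Those indexed by disjoint tuples are independent. Hence
\[
\esp(\mathcal E^2\mid\G)\le\frac{C\varepsilon}{|\I_{2p}|^2}\sum_{\ui,\uj\in\mathcal J:\ \ui\cap\uj\ne\emptyset}\esp\big(|g(\bM^{\ui})g(\bM^{\uj})|\ \big|\ Z\big).
\]
Suppose that $\bM^{\ui}$ and $\bM^{\uj}$ share exactly $t$ edge variables. Conditioning on these variables, and using the Cauchy--Schwarz inequality and \eqref{eq:condmom}, bounds the summand by $C\rho^{2\nu-t}$. Among all pairs of tuples, the proportion that intersect in this way is $O(n^{-1})$ for $t=0$ and $O(n^{-2t})$ for $t\ge1$. Thus
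\[
\esp(\mathcal E^2\mid\G)\le C\varepsilon\rho^{2\nu}\Big(\frac1n+\sum_{t=1}^p(n\lambda)^{-t}\Big)\le\frac{C\varepsilon\rho^{2\nu}}n .
\]
These bounds hold for every $\ua$, so they are not affected by renaming the groups. Summing over the folds on $\Omega$, we obtain
\[
\max_{\ua}|\hat T_g(\ua)-T_g(\ua)|=O_P\big(\rho^\nu\sqrt{\varepsilon/n}\big).
\]
This includes the constant function $1$, for which $\nu=0$. Parts b) and c) of the lemma give $\hat\pi-\tilde\pi=O_P(\sqrt{\varepsilon/n})$ directly. Since $T_g(\ua)=O_P(\rho^\nu)$ and $T_1(\ua)\to\prod_l\pi_{a_l}>0$, taking ratios proves \eqref{eq:oracle}.

\paragraph*{Expansion of the oracle.}
Condition on the groups, and assume that each has at least $cn$ nodes. Fix $\uq$, and let $(a_t,b_t)$ be the $t$-th pair of $\uq^\circ$. Let $g=\sum_Jg_J$ be the Hoeffding decomposition of $g$ under $\bigotimes_t\mu_{a_tb_t}$. Then $g_\emptyset=m_g(\uq)$, and $\esp g_J^2\le C\rho^{2\nu-|J|}$ by \eqref{eq:condmom}.

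The estimator $\tilde m_g(\uq)$ is the average of $g(\bM^{\ui})$ over the tuples with groups $\uq^\circ$. For $J\ne\emptyset$, the variables $g_J(\bM^{\ui})$ and $g_J(\bM^{\uj})$ are centered, and they are uncorrelated unless they involve the same $|J|$ edge variables. This occurs for a proportion $O(n^{-2|J|})$ of the pairs. The average of $g_J$ is therefore $O_P(\rho^\nu(n\lambda)^{-|J|/2})$. Together with \eqref{eq:oracle} and the boundedness of $\sqrt\lambda e^{-c\lambda}$, this completes the proof of i).

Let $\tilde\mu_{ab}$ be the empirical distribution of the $X_{ij}$ in block $(a,b)$, and put
\[
\phi^{(n)}_{\uq,t}(x)=\rho^{1-\nu}\big(\esp(g\mid X_t=x)-\esp(g\mid X_t=0)\big).
\]
Every pair of nodes in block $(a_t,b_t)$ occurs equally often in position $t$. Keeping the terms with $|J|=1$, we thus get
\begin{equation}\label{eq:linear}
\sqrt{n\lambda}\,\rho^{-\nu}(\tilde m_g(\uq)-m_g(\uq))=\sum_{t=1}^p\frac{\sqrt{n\lambda}}\rho\int\phi^{(n)}_{\uq,t}\,d(\tilde\mu_{a_tb_t}-\mu_{a_tb_t})+O_P\big((n\lambda)^{-1/2}\big).
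\end{equation}
The splitting used for \eqref{eq:condmom} shows that $\phi^{(n)}_{\uq,t}$ is a polynomial in $\rho$ with coefficients in $L^2(F_{a_tb_t})$. It vanishes at $0$. When $\rho\to\rho_\infty$, it converges in this space to a function $\phi_{\uq,t}$.

\paragraph*{Asymptotic normality.}
Fix a sequence of groups along which $\tilde\pi\to\pi$. Block $(a,b)$ then contains $n^2(\kappa_{ab}+o(1))$ pairs. For $\phi\in L^2(F_{ab})$ with $\phi(0)=0$, the variance of $\sqrt{n\lambda}\rho^{-1}\int\phi\,d(\tilde\mu_{ab}-\mu_{ab})$ is at most $C\int\phi^2dF_{ab}$, and it converges to
\begin{equation}\label{eq:var}
\frac1{\kappa_{ab}}\Big(S_{ab}\int\phi^2dF_{ab}-\rho_\infty S_{ab}^2\Big(\int\phi\,dF_{ab}\Big)^2\Big).
\end{equation}
The variance bound allows us to replace $\phi^{(n)}_{\uq,t}$ by $\phi_{\uq,t}$ in \eqref{eq:linear}. Lindeberg's condition holds because $\int\phi^21_{|\phi|>\eta\sqrt{n\lambda}}\,dF_{ab}\to0$ for every $\eta>0$.

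Let $\mathbb G_{ab}=\mathbb G_{ba}$, $a\le b$, be independent centered Gaussian processes, linear in $\phi\in L^2(F_{ab})$, with variances \eqref{eq:var}. By the Cram\'er--Wold device, the variables \eqref{eq:linear} converge jointly, given the groups, to
\begin{equation}\label{eq:G}
G_{\uq}=\sum_{t=1}^p\mathbb G_{a_tb_t}(\phi_{\uq,t}).
\end{equation}
This limit is the same for almost every sequence of groups. The convergence therefore holds jointly with $\sqrt n(\tilde\pi-\pi)\leadsto W$, and the two limits are independent. Since $\sqrt\lambda e^{-c\lambda}\to0$, \eqref{eq:oracle} now gives ii).

\paragraph*{Unconditional moments.}
We have
\[
\rho^{-\nu}(\hat m_g-m_g)=\Phi_n(\hat\pi)-\Phi_n(\pi)+\sum_{\uq}\hat\pi_{\uq}\,\rho^{-\nu}(\hat m_g(\uq)-m_g(\uq)).
\]
The last sum is $o_P(n^{-1/2})$, so a first-order expansion of $\Phi_n$ gives the first claim of iii). In the affiliation case, $\Phi_n$ is a symmetric polynomial. Its gradient at the uniform vector thus has equal coordinates, and is orthogonal to $\hat\pi-\pi$. A second-order expansion and the identity $\sqrt{n\lambda}=n\sqrt\rho$ give the second claim.
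\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $\rho\to0$. Given the groups, each node is isolated with probability at least $e^{-2\bar S\lambda}$. The probability that $i$ and $j$ are both isolated is the product of the two probabilities divided by $1-p_{z_iz_j}$. So if $\mu$ is the conditional mean of the number of isolated nodes in a group, its conditional variance is at most $\mu+C\rho\mu^2$. Put $K=\lceil cne^{-2\bar S\lambda}\rceil$ with $c$ small. Then $K\ge cn^{1/3}$ and $\rho K\le C$. By Chebyshev's inequality, with probability tending to one, groups $1$ and $2$ each contain at least $2K$ isolated nodes.

Let $J$ be the set of isolated nodes in these two groups, and $N$ the number of them in group $1$. Condition on the graph, on the randomization, on $J$, and on the groups of all nodes outside $J$. The conditional law of $N$ has the form
\[
w(x)\propto\binom{|J|}x\exp(a_0x+b_0x^2),\qquad
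b_0=\tfrac12\log\frac{(1-p_{11})(1-p_{22})}{(1-p_{12})^2},
\]
and $|b_0|\le C\rho\le C/K$. For $K\le x\le|J|-K$,
\[
\log\frac{w(x+1)w(x-1)}{w(x)^2}=2b_0-\log\Big(1+\frac1x\Big)-\log\Big(1+\frac1{|J|-x}\Big)\ge-\frac CK .
\]
Let $2K\le x\le|J|-2K$ and $1\le t\le\sqrt K$. Summing second differences gives $w(x+t)w(x-t)\ge e^{-C}w(x)^2$, hence $w(x+t)+w(x-t)\ge cw(x)$. Summing over $t$ yields $w(x)\le C/\sqrt K$.

Under our conditioning, $\zeta_n$ is fixed and $n\tilde\pi_1$ is $N$ plus a constant. The event in the theorem thus confines $N$ to at most $C\delta\sqrt K+1$ values. Its probability is at most $C\delta+o(1)$.

For the second claim, write $\tilde p_{11}=O_{11}/\binom{n\tilde\pi_1}2$, where $O_{11}$ is the number of edges inside group $1$. This number is fixed by the conditioning, and it exceeds $cn\lambda$ with probability tending to one. The values of $\tilde p_{11}/\rho$ for different $N$ are then at least $c/n$ apart, and the same argument applies.
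\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:binary} and \ref{cor:weighted}]
For $k=2$ and $g(0)=0$, we have $\nu=1$ and $G_{(q,\ell)}=\mathbb G_{q\ell}(g)$. In the binary case, the variance \eqref{eq:var} for $g(x)=x$ is the inverse of the coefficient of $y_{q\ell}^2$ in \eqref{eq:fisher}. This gives the first claim of Corollary~\ref{cor:binary}.

In the weighted case, $\hat m_g(q,\ell)$ is linear in $g$ and $\hat p_{q\ell}/\rho\to S_{q\ell}$. Apply Theorem~\ref{thm:main} to the coordinates of $g=(h-\nabla\chi(\theta_{q\ell}))1_{x\ne0}$. It shows that $\sqrt{n\lambda}(\hat m_h(q,\ell)/\hat p_{q\ell}-\nabla\chi(\theta_{q\ell}))$ has limiting covariance $\nabla^2\chi(\theta_{q\ell})/(\kappa_{q\ell}S_{q\ell})$. Since $\nabla\chi$ is a diffeomorphism onto an open set, the delta method applies.

In both cases, the error of a pooled estimator is a weighted average of block errors. These errors are asymptotically independent, and the limiting weights are proportional to $\kappa_{q\ell}$. The stated variances follow from $\sum_q\kappa_{qq}=s_2/2$ and $\sum_{q<\ell}\kappa_{q\ell}=(1-s_2)/2$.
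\end{proof}

The results on the likelihood rely on two more lemmas. From now on the graph is binary, $r=2(Q+1)^2$, and $\pr_\star,\esp_\star$ refer to the true parameter. Define the pseudo-metric
\[
d_n(\vt,\vt')=\min_\sigma|u_n(\sigma\vt)-u_n(\vt')|,\qquad d_n(\vt)=d_n(\vt,\vt^\star).
\]
Let $\mathcal U$ be the set of parameters within Euclidean distance $\delta$ of some $\sigma\vt^\star$. We fix $\delta>0$ so small that Lemma~\ref{lem:algo} holds uniformly on $\mathcal U$, and that $\pi_q$, $S_{q\ell}$ and $1-\rho S_{q\ell}$ are bounded away from zero on $\mathcal U$.

\begin{lemma}\label{lem:tail}
For $\lambda\ge\lambda_0$, $\vt\in\mathcal U$ and $t>0$, we have $\pr_\vt(d_n(\hat\vt,\vt)\ge t)\le C(t^{-r}+(n\lambda)^{-r/2})$.
\end{lemma}

\begin{proof}
We repeat the comparison with the oracle in $L^r$, for $k=2$ and $g(x)=x$. Work on $\Omega_v$ given $\G$, and write $\Delta_{ij}=\bar Z_{iq}\bar Z_{j\ell}-Z_{iq}Z_{j\ell}$.

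Let $c_{ij}$ be bounded and $\G$-measurable. Revealing the $\bar Z_i$ one at a time writes $\sum_{\mathcal J}c_{ij}\Delta_{ij}$ as a martingale whose $i$-th increment is at most $Cn|\bar Z_i-Z_i|$ in absolute value. By Burkholder's inequality, its $L^r$ norm is at most $Cn^{3/2}\varepsilon^{1/r}$. We use this with $c_{ij}=1$ and with $c_{ij}=S_{z_iz_j}$. Next, Rosenthal's inequality, applied given the $\bar Z_i$, yields
\[
\esp\Big|\sum_{\mathcal J}\Delta_{ij}(X_{ij}-p_{z_iz_j})\Big|^r
\le C\,\esp\Big(\rho\sum_{\mathcal J}\Delta_{ij}^2\Big)^{r/2}+C\rho\sum_{\mathcal J}\esp|\Delta_{ij}|^r\le C\varepsilon(n\lambda)^{r/2}.
\]
Finally, the two random factors in \eqref{eq:replace} are conditionally independent. Their $L^r$ norms are at most $C\varepsilon^{1/r}n^{-1/2}$ and $C\rho$.

Consequently, the variables $\hat T_1-T_1$ and $(\hat T_g-T_g)/\rho$, multiplied by $1_\Omega$, have $L^r$ norms at most $C\varepsilon^{1/r}n^{-1/2}\le C(n\lambda)^{-1/2}$. The same holds for $\hat\pi-\tilde\pi$, directly from Lemma~\ref{lem:algo}. By Rosenthal's inequality, $\sqrt n(\tilde\pi-\pi)$ and $\sqrt{n\lambda}\,(T_g-p_{q\ell}T_1)/\rho$ are bounded in $L^r$, where $T_g$ and $T_1$ are evaluated at $(q,\ell)$. On $\Omega$ we have $T_1\ge c$, so $\hat T_1\ge c/2$ outside an event of probability $C(n\lambda)^{-r/2}$. We conclude by Markov's inequality, the identity
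\[
\hat T_1\,(\hat p_{q\ell}-p_{q\ell})=(\hat T_g-T_g)-p_{q\ell}(\hat T_1-T_1)+(T_g-p_{q\ell}T_1),
\]
and the bound $\pr_\vt(\Omega^c)\le Cn^{-r}\le C(n\lambda)^{-r/2}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\lambda\ge1$. For each $K>0$, uniformly in $\vt\in\mathcal U$ and in large $n$,
\begin{equation}\label{eq:envelope}
\esp_\vt\Big[\sup_{|u_n(\vt')-u_n(\vt)|\le K}\Big(\frac{f_{\vt'}(X,Z)}{f_\vt(X,Z)}\Big)^2\Big]\le C_K .
\end{equation}
Moreover, let $K\ge1$ and $\mathcal A\subset\{\vt\in\Theta_n:d_n(\vt)\ge K\}$. Let $E$ be an event determined by the graph and an independent randomization, such that
\[
\pr_\vt(E)\le C_0\,d_n(\vt)^{-r}\ \text{ on }\mathcal A\cap\mathcal U,\qquad
\pr_\vt(E)\le C_0\,n^{-r/2}\ \text{ on }\mathcal A\setminus\mathcal U.
\]
Then $\esp_\star(1_E\sup_{\mathcal A}L_n)\le C(K^{-1}+n^{-1})$, where $C$ depends on $C_0$ but not on $K$.
\end{lemma}

\begin{proof}
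Let $n_q$ be the size of group $q$. Let $n_{q\ell}$ and $O_{q\ell}$ be the numbers of pairs and of edges in block $(q,\ell)$. Then
\begin{equation}\label{eq:loglik}
\log f_\vt=\sum_qn_q\log\pi_q+\sum_{q\le\ell}\big(O_{q\ell}\log p_{q\ell}+(n_{q\ell}-O_{q\ell})\log(1-p_{q\ell})\big)
\end{equation}
is concave in $\vt$. Hence $\log(f_{\vt'}/f_\vt)\le\xi^\top(u_n(\vt')-u_n(\vt))$, where $\xi$ has coordinates
\[
\frac{n_q-n\pi_q}{\sqrt n\,\pi_q}\qquad\text{and}\qquad\frac{O_{q\ell}-n_{q\ell}p_{q\ell}}{\sqrt{n\lambda}\,S_{q\ell}(1-p_{q\ell})}.
\]
The binomial moment generating function shows that $\esp_\vt e^{2K|\xi|}\le C_K$. This proves \eqref{eq:envelope}.

Since $L_n(\vt)=\esp_\star(\Lambda_n(\vt)\mid X)$, it is enough to bound $\esp_\star(1_E\sup_{\mathcal A}\Lambda_n)$. Partition $\mathcal A\cap\mathcal U$ into cells according to a grid of unit cubes in the coordinates $u_n$, and pick a point $\vt$ in each cell $\mathcal C$. By \eqref{eq:envelope} and the Cauchy--Schwarz inequality,
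\[
\esp_\star\big(1_E\sup_{\mathcal C}\Lambda_n\big)=\esp_\vt\Big(1_E\sup_{\vt'\in\mathcal C}\frac{f_{\vt'}}{f_\vt}\Big)\le C\,\pr_\vt(E)^{1/2}\le Cd_n(\vt)^{-r/2}.
\]
At most $Cj^D$ of the chosen points satisfy $j\le d_n(\vt)<j+1$. Since $r/2\ge D+2$, the cells contribute at most $C/K$ in total.

The statistic $((n_q),(O_{q\ell}))$ determines $f_\vt$ and takes at most $(n+1)^{Q^2+2Q}$ values. For each value $\tau$, pick $\vt_\tau\in\mathcal A\setminus\mathcal U$ at which $f_\vt$ is at least half of its supremum over this set. Then $\sup_{\mathcal A\setminus\mathcal U}f_\vt\le2\sum_\tau f_{\vt_\tau}$ everywhere. This part therefore contributes at most
\[
2\sum_\tau\pr_{\vt_\tau}(E)\le2C_0(n+1)^{Q^2+2Q}n^{-(Q+1)^2}\le C/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mle}]
We first confine the likelihood to a bounded set of local coordinates, and then compute it there.

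\paragraph*{A test against distant parameters.}
For an $n\times n$ matrix $N$, let $\|N\|_\square=\max_{I,J}|\sum_{i\in I,j\in J}N_{ij}|$. For $z'\in\Q^n$, let $S[z']$ be the matrix with off-diagonal entries $S_{z'_iz'_j}$ and zero diagonal. Fix a small $\eta\in(0,1)$. Let $E'$ be the event that some $z'\in\Q^n$, with group frequencies within $\eta$ of $\pi^\star$, satisfies
\[
\|X-\rho S^\star[z']\|_\square\le\eta n\lambda.
\]
We claim that, for $\eta$ small and then $\lambda_0$ large,
\begin{equation}\label{eq:far}
\pr_\star(E')\to1\qquad\text{and}\qquad\sup_{\vt\in\Theta_n\setminus\mathcal U}\pr_\vt(E')\le Ce^{-cn}.
\end{equation}
Take any $\vt=(\pi,S)$ and condition on the groups $z$. On $E'$ we have $\sum_{i,j}X_{ij}\le C_1n\lambda$, where $C_1=1+\max S^\star_{q\ell}$. If the conditional mean of this sum exceeds $2C_1n\lambda$, then $E'$ has conditional probability at most $e^{-cn\lambda}$. Otherwise, Bernstein's inequality and a union bound give
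\[
\pr_\vt\big(\|X-\rho S[z]\|_\square>\eta n\lambda\mid z\big)\le2\cdot4^ne^{-c\eta^2n\lambda}\le e^{-n}.
\]
Also $|\tilde\pi-\pi|\le\eta$ outside an event of probability $Ce^{-cn}$. This proves the first claim in \eqref{eq:far}. For the second, it remains to show that the inequalities $\|S^\star[z']-S[z]\|_\square\le2\eta n^2$ and $|\tilde\pi-\pi|\le\eta$, with $z'$ as in the definition of $E'$, force $\vt\in\mathcal U$.

Let $I_{qa}=\{i:z_i'=q,\ z_i=a\}$. Summing over $I_{qa}\times I_{\ell b}$ gives
\begin{equation}\label{eq:cut}
|I_{qa}|\,(|I_{\ell b}|-1)\,|S^\star_{q\ell}-S_{ab}|\le2\eta n^2.
\end{equation}
For each $q$, choose $\tau(q)$ with $|I_{q\tau(q)}|\ge n\pi_q^\star/(2Q)$. By \eqref{eq:cut}, $|S^\star_{q\ell}-S_{\tau(q)\tau(\ell)}|\le C\eta$, with $C$ independent of $\eta$. The rows of $S^\star$ are distinct, so $\tau$ is a permutation when $\eta$ is small. For $q\ne q'$, choose $\ell$ with $S^\star_{q\ell}\ne S^\star_{q'\ell}$, and apply \eqref{eq:cut} with $a=\tau(q')$ and $b=\tau(\ell)$. This gives $|I_{q\tau(q')}|\le C\eta n$. Hence $|\pi_{\tau(q)}-\pi_q^\star|\le C\eta$ for all $q$, and $\vt\in\mathcal U$ when $\eta$ is small.

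\paragraph*{Rate of convergence.}
Take $\mathcal A=\{d_n\ge K\}$ and $E=E'\cap\{d_n(\hat\vt)\le K/2\}$. For $\vt\in\mathcal A\cap\mathcal U$, the event $E$ implies $d_n(\hat\vt,\vt)\ge d_n(\vt)/2$, and we have $d_n(\vt)\le\delta\sqrt{n\lambda}$. Lemma~\ref{lem:tail} and \eqref{eq:far} therefore verify the conditions of Lemma~\ref{lem:local}, with $C_0$ independent of $K$. They also give $\pr_\star(E^c)\le CK^{-r}+o(1)$. By Markov's inequality, for every $\epsilon>0$,
\begin{equation}\label{eq:tailL}
\lim_{K\to\infty}\limsup_{n\to\infty}\pr_\star\Big(\sup_{d_n(\vt)\ge K}L_n(\vt)>\epsilon\Big)=0 .
\end{equation}
Since $L_n(\vt^\star)=1$, this proves i). It proves the same for the maximizer over any submodel containing $\vt^\star$.

\paragraph*{The complete data likelihood.}
The function \eqref{eq:loglik} is maximal at $\tilde\vt$, and $\tilde u_n=O_P(1)$. In the coordinates $u_n$, its Hessian converges in probability to minus the quadratic form \eqref{eq:fisher}, uniformly on bounded sets. Let $\vt_u$ be the parameter with $u_n(\vt_u)=u$. Taylor's formula gives, uniformly for bounded $u$,
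\begin{equation}\label{eq:LAN}
\log\Lambda_n(\vt_u)=\langle u,\tilde u_n\rangle_\star-\tfrac12\|u\|_\star^2+o_P(1).
\end{equation}
On the sphere $\|u\|_\star=K$, the right-hand side is at most $K\|\tilde u_n\|_\star-K^2/2+o_P(1)$. The function $\log\Lambda_n$ is concave and vanishes at $\vt^\star$, so a negative bound on the sphere also holds outside it. Therefore, for every $\epsilon>0$,
\begin{equation}\label{eq:tailLambda}
\lim_{K\to\infty}\limsup_{n\to\infty}\pr_\star\Big(\sup_{|u_n(\vt)|\ge K}\Lambda_n(\vt)>\epsilon\Big)=0 .
\end{equation}

\paragraph*{The observed likelihood.}
Assume now that $\lambda\to\infty$. Put
\[
\bar\Lambda_n(u)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\Lambda_n(\sigma\vt_u),\qquad
\Psi(u,w)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\exp\big(\langle\sigma u,w\rangle_\star-\tfrac12\|u\|_\star^2\big).
\]
Then $L_n(\vt_u)=\esp_\star(\bar\Lambda_n(u)\mid X)$. The scalar product is invariant under $\Gamma$, so $\Psi(u,\sigma w)=\Psi(u,w)$ for $\sigma\in\Gamma$.

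Let $\hat u_n$ be a vector of minimal norm among the $u_n(\sigma\hat\vt)$. It is a function of $X$. Since $|u_n(\sigma\vt^\star)|\to\infty$ for $\sigma\notin\Gamma$, Corollary~\ref{cor:binary} shows that $\hat u_n=\sigma_n\tilde u_n+o_P(1)$ for some random $\sigma_n\in\Gamma$. By \eqref{eq:LAN}, uniformly for $|u|\le K$,
\[
\bar\Lambda_n(u)=\Psi(u,\tilde u_n)+o_P(1)=\Psi(u,\hat u_n)+o_P(1).
\]
For fixed $K'$, the variable
\[
1_{|\hat u_n|\le K'}\sup_{|u|\le K}|\bar\Lambda_n(u)-\Psi(u,\hat u_n)|
\]
is bounded in $L^2$ by \eqref{eq:envelope}, so it tends to zero in $L^1$. By Jensen's inequality given $X$, the same holds with $L_n(\vt_u)$ in place of $\bar\Lambda_n(u)$. As $\hat u_n=O_P(1)$, we obtain
\begin{equation}\label{eq:localL}
\sup_{|u|\le K}|L_n(\vt_u)-\Psi(u,\tilde u_n)|=o_P(1).
\end{equation}

By \eqref{eq:tailLambda}, the terms $\Lambda_n(\sigma\vt_u)$ with $\sigma\notin\Gamma$ are $o_P(1)$, uniformly for $|u|\le K$. The approximation in ii) thus holds on $\{|u_n|\le K\}$, and by permutation invariance on $\{d_n\le K\}$. On the complement, both of its terms are controlled by \eqref{eq:tailL} and \eqref{eq:tailLambda}. This proves ii).

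If $|\Gamma|=1$, then $\Psi(u,\tilde u_n)=\exp(\frac12\|\tilde u_n\|_\star^2-\frac12\|u-\tilde u_n\|_\star^2)$. Part iii) follows from i) and \eqref{eq:localL}.

In the affiliation submodel, $u=(x,y)$ with $y$ in a two-dimensional space that is fixed pointwise by all permutations. Let $y_n^\circ$ be the orthogonal projection of the second component of $\tilde u_n$ on this space, for the scalar product \eqref{eq:fisher}. Then
\[
\Psi((x,y),\tilde u_n)=\Psi((x,y_n^\circ),\tilde u_n)\,\exp\big(-\tfrac12\|(0,y-y_n^\circ)\|_\star^2\big).
\]
Up to relabelling, the constrained maximizer $(\hat x,\hat y)$ is $O_P(1)$, and $\Psi$ is bounded away from zero on bounded sets. Comparing the likelihoods at $(\hat x,\hat y)$ and $(\hat x,y_n^\circ)$ through \eqref{eq:localL} gives $\hat y=y_n^\circ+o_P(1)$. The two values taken by $y_n^\circ$ are the $\kappa$-weighted averages of the diagonal and of the off-diagonal oracle errors. These satisfy \eqref{eq:affil}, which proves iv).
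\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
Take $\rho=1/n$, so that $\lambda=1$. We construct an event $E$ for Lemma~\ref{lem:local}. This event may depend on the true parameter, and detection will only be needed under that parameter. Let $m=\lfloor tn\rfloor$, $R=\{1,\dots,m\}$ and $m'=n-m$. Apply the detection rule for $(ta^\star,tb^\star)$ to the graph induced on $R$, and call $R^+$ the selected set. Put $w_j=1_{j\in R^+}-|R^+|/m$ for $j\in R$, and $\zeta_i=\sum_{j\in R}w_jX_{ij}$ for $i\notin R$. Define
\begin{gather*}
U_0=\frac1{n-1}\sum_{i\ne j}X_{ij},\qquad
U_1=\frac1{m'}\sum_{i\notin R}\Big(\zeta_i^2-\sum_{j\in R}w_j^2X_{ij}\Big),\\
U_2=\frac n{m'(m'-1)}\sum_{i,i'\notin R,\ i\ne i'}\zeta_iX_{ii'}\zeta_{i'} .
\end{gather*}

\paragraph*{Estimating equations under any parameter.}
Let $(a,b)$ range over a bounded set, and put $\gamma=(a+(Q-1)b)/Q$ and $s=(a-b)/Q$. Let $\mathcal H$ be generated by the groups and edges within $R$ and by the randomization. Given $\mathcal H$, the pairs $(z_i,(X_{ij})_{j\in R})$, $i\notin R$, are i.i.d. All moments of $\sum_{j\in R}X_{ij}$ are bounded, and this sum dominates $|\zeta_i|$. Since $\sum_jw_j=0$,
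\[
\xi_q:=\esp(\zeta_i\mid\mathcal H,z_i=q)=\frac{a-b}n\sum_{j\in R}w_jZ_{jq},\qquad\sum_q\xi_q=0 .
\]
With $V=Q^{-1}\sum_q\xi_q^2$, we find $\esp U_0=\gamma$, $\esp(U_1\mid\mathcal H)=V+O(1/n)$ and
\[
\esp(U_2\mid\mathcal H)=\frac1{Q^2}\sum_{q,\ell}\xi_q\xi_\ell\big(b+(a-b)1_{q=\ell}\big)=sV .
\]
Given $\mathcal H$, $U_1$ is an average of i.i.d.\ variables with bounded moments, so $\|U_1-V\|_{L^r}\le Cn^{-1/2}$. For $U_2$, first condition also on all the $(z_i,\zeta_i)$. Rosenthal's inequality bounds the conditional $L^r$ norm of its centered version by
\[
\frac Cn\Big[\Big(\frac1n\sum\zeta_i^2\zeta_{i'}^2\Big)^{1/2}+\Big(\frac1n\sum|\zeta_i\zeta_{i'}|^r\Big)^{1/r}\Big],
\]
which has $L^r$ norm at most $Cn^{-1/2}$. Given $\mathcal H$, the conditional mean is a $U$-statistic of order two in the $(z_i,\zeta_i)$, with a kernel bounded in $L^r$. Its martingale increments have $L^r$ norm $O(1/n)$, so by Burkholder's inequality it is within $Cn^{-1/2}$ of $sV$ in $L^r$. The same two steps apply to $U_0$. Hence
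\begin{equation}\label{eq:ee}
\|U_0-\gamma\|_{L^r}+\|U_1-V\|_{L^r}+\|U_2-sU_1\|_{L^r}\le Cn^{-1/2},
\end{equation}
whether or not the detection rule succeeds.

\paragraph*{The signal under the true parameter.}
Within $R$, the edge probabilities are $a^\star/n$ and $b^\star/n$. They differ from $ta^\star/m$ and $tb^\star/m$ by $O(n^{-2})$. The squared Hellinger distance between the two joint laws of groups and edges is therefore $O(n^2\cdot n^{-4}\cdot n)=O(1/n)$. So the detection rule succeeds with $\pr_\star$-probability tending to one.

When it succeeds, the selected fraction of some group $q$ differs from $|R^+|/m$ by at least $\eta/2$. With probability tending to one, all groups have at least $cn$ nodes in $R$, and then $|\xi_q|\ge c$. By \eqref{eq:ee}, there is $v_0>0$ such that $\pr_\star(U_1\ge v_0)\to1$.

\paragraph*{Conclusion.}
For a small constant $c_1>0$, let
\[
E=\Big\{U_1\ge v_0,\quad|U_0-\gamma^\star|+|U_2-s^\star U_1|\le c_1K/\sqrt n\Big\}.
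\]
By \eqref{eq:ee}, $\pr_\star(E^c)\le CK^{-r}+o(1)$. Let $\mathcal A$ be the set of parameters of the submodel with $d_n\ge K$. On $E$, every $\vt\in\mathcal A$ satisfies
\[
d_n(\vt)\le C\sqrt n\,(|\gamma-\gamma^\star|+|s-s^\star|)\le C'\sqrt n\,(|U_0-\gamma|+|U_2-sU_1|)+C'c_1K .
\]
Choose $c_1$ with $C'c_1\le1/2$. For any fixed $C_2$, \eqref{eq:ee} and Markov's inequality then give $\pr_\vt(E)\le Cd_n(\vt)^{-r}$ when $\max(a,b)\le C_2$. Outside $\mathcal U$ we have $d_n(\vt)\ge\delta\sqrt n$, so this bound is at most $Cn^{-r/2}$.

Suppose now that $\max(a,b)>C_2$, with $C_2$ large. Outside an event of probability $Ce^{-cn}$, there are at least $cn^2$ pairs within groups and $cn^2$ pairs between groups, and then $\esp(U_0\mid Z)\ge2(\gamma^\star+1)$. For large $n$, the event $E$ implies $U_0\le\gamma^\star+1$. Chernoff's bound gives $\pr_\vt(E)\le Ce^{-cn}$.

Lemma~\ref{lem:local} therefore applies, and
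\[
\limsup_{n\to\infty}\pr_\star\Big(\sup_{\mathcal A}L_n\ge1\Big)\le CK^{-r}+C/K .
\]
Any maximizer has $L_n\ge1$. Letting $K\to\infty$ completes the proof.
\end{proof}

\end{document}
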